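# The interacting star product for local interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins and Rejzner constructed an interacting star product that is exact in the coupling constant, but only for regular interactions and observables. We treat local ones. For a scalar field with an arbitrary smooth potential, on any globally hyperbolic spacetime, we construct an off-shell deformation quantization of the whole net of classical Poisson algebras. No cutoff remains, and $\hbar$ is the only formal parameter. The net satisfies Einstein causality, depends only locally on the full action, and contains renormalized time-ordered products that expand to those of causal perturbation theory. We also show that the Hawkins–Rejzner formula itself has no continuous extension to local observables in dimension at least three.

## 1. Results

### 1.1 Previous work

Hawkins and Rejzner [HR] seek a version of perturbative algebraic quantum field theory in which only $\hbar$ is formal and only the full action $S$ is used. Their main theorem writes the interacting star product as a sum over graphs built from $\Delta^A_S$ and derivatives of $S$. It assumes that the interaction and both observables are regular, which excludes every nonlinear local interaction. They leave the local case open because of light-cone divergences. They also show that the free product pulled back along the classical Møller map, as in [D], does not depend locally on the interaction.

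The strongest related results known to me are these.

- Causal perturbation theory [EG, BF, HW1] gives local nets for local interactions, with a formal coupling constant.
- Collini [C], developing an idea of Hollands, constructs a Fedosov star product on the solution manifold of $\phi^4$ theory. He relates interacting fields to flat sections and obtains Einstein causality for the algebra they generate. This construction is on shell. It is reviewed in [TZ, §2], for compact Cauchy surfaces and a compactly supported coupling.
- Hawkins, Rejzner and Visser [HRV] show that microcausal functionals are not closed under the Peierls bracket, and give a replacement for free theories.
- In 2026, Rejzner and Schiavina [RS] still use the regular interacting product. They note that no direct generalization to local arguments is known.

### 1.2 Setting

Let $M$ be globally hyperbolic of dimension $d\ge2$, and let $\mathcal E=C^\infty(M,\mathbb R)$. An *action* is
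$$S(\phi)=\int\big(-\tfrac12\phi\Box\phi+U(x,\phi)\big),\qquad U\in C^\infty(M\times\mathbb R,\mathbb R).$$
No growth, sign or support condition is imposed on $U$, so classical solutions may blow up.

Let $\Delta_q^{R/A}$ be the Green operators of $P_q=-\Box+q$. Put $\Delta_q=\Delta^R_q-\Delta^A_q$ and $q_\phi=U''(\cdot,\phi)$. The Peierls bracket is $\{F,G\}(\phi)=\langle F'(\phi),\Delta_{q_\phi}G'(\phi)\rangle$.

A *region* is an open causally convex set. The letter $K$ always denotes a compact causally convex set, and $K\Subset K'$ means $K\subset\operatorname{int}K'$. Such $K'$ form a neighbourhood basis of $K$.

Let $\Lambda$ be an open set of finitely many real parameters $s$. Write covectors on $\Lambda\times M^n$ as $(\zeta,k)$, with $k=(k_1,\dots,k_n)$. Call $k$ *forbidden* if one of the following holds:

- all $k_i$ lie in the closed cone $\overline V_+$;
- all $k_i$ lie in $\overline V_-$;
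- at most one $k_i$ is nonzero.

A distribution on $\Lambda\times M^n$ is *good* if its wavefront set contains no $(\zeta,k)$ with $k$ forbidden. For $n\le1$, good means smooth.

Let $\mathcal F(\mathcal O)$ consist of the smooth functionals $F$ on $\mathcal E$, with compact support in $\mathcal O$, such that $F^{(n)}(\phi_s)$ is good for every $n$ and every smooth family $\phi_s$. Put $\mathcal F=\mathcal F(M)$. This class contains all compactly supported local and multilocal functionals, and all regular polynomials.

A *density* is a smooth function of a finite jet of $\phi$, compactly supported in $x$. For a tuple $\mathbf F=(F_1,\dots,F_n)$ of densities, put $[\mathbf F]=\prod_i\int F_i$. We call $\mathbf F$ *later than* $\mathbf G$ if $\operatorname{supp}\mathbf F\cap J^-(\operatorname{supp}\mathbf G)=\emptyset$. The field derivative $\partial_h$ in the direction $h$ acts on tuples by the Leibniz rule. For a test function $f$, let $S'_f=-\phi\Box f+fU'(\phi)$.

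A *cutoff action* has $U=\frac12q_0\phi^2+v$, with $v$ compactly supported in $x$. In that case write $S=S_0+V$, fix a Hadamard function $W_0$ for $P_{q_0}$, and put
$$\iota(\phi)=\phi+\Delta^R_{q_0}v'(\phi),\qquad W_\phi=\iota'(\phi)^{-1}\,W_0\,(\iota'(\phi)^{-1})^T .$$

### 1.3 Statements

**Theorem 1.** To every action $S$ and every region $\mathcal O\subseteq M$ one can assign a $*$-algebra $\mathfrak A_S(\mathcal O)$ over $\mathbb C[[\hbar]]$ with the following properties.

**(a) Quantization.** The algebra is $\hbar$-adically complete and torsion free. There is a surjective $*$-homomorphism $\pi:\mathfrak A_S(\mathcal O)\to\mathcal F(\mathcal O)$ with kernel $\hbar\mathfrak A_S(\mathcal O)$, and $\pi(\frac1{i\hbar}[a,b])=\{\pi a,\pi b\}$. In particular $\mathfrak A_S(\mathcal O)\cong\mathcal F(\mathcal O)[[\hbar]]$ as a module.

**(b) Causality.** Inclusions of regions induce injective homomorphisms, functorially and compatibly with $\pi$. Algebras of spacelike separated regions commute.

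**(c) Local dependence.** If $U=\tilde U$ over $\mathcal O$, there is a canonical isomorphism $\mathfrak A_S(\mathcal O)\cong\mathfrak A_{\tilde S}(\mathcal O)$. These isomorphisms are transitive. They respect $\pi$, inclusions, and the maps in (d).

**(d) Time ordering.** There are symmetric multilinear maps $\mathbf F\mapsto\mathcal T_S(\mathbf F)\in\mathfrak A_S(\mathcal O)$ on densities supported in $\mathcal O$, with $\pi\mathcal T_S(\mathbf F)=[\mathbf F]$, such that
$$\mathcal T_S(\mathbf F)\mathcal T_S(\mathbf G)=\mathcal T_S(\mathbf F,\mathbf G)\quad\text{if $\mathbf F$ is later than $\mathbf G$},$$
$$\pi\Big(\tfrac1\hbar\big(\mathcal T_S(\mathbf F)\mathcal T_S(\mathbf G)-\mathcal T_S(\mathbf F,\mathbf G)\big)\Big)=-i\langle[\mathbf F]',\Delta^A_{q_\phi}[\mathbf G]'\rangle,$$
$$\mathcal T_S(S'_f,\mathbf F)=\mathcal T_S(S'_f)\mathcal T_S(\mathbf F)+i\hbar\,\mathcal T_S(\partial_f\mathbf F).$$
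The element $\mathcal T_S(S'_f)$ is central.

**(e) Graph formula and perturbation theory.** For a cutoff action there is an isomorphism $\sigma:\mathfrak A_S(M)\to(\mathcal F[[\hbar]],\star)$, where
$$(F\star G)(\phi)=\sum_{n\ge0}\frac{\hbar^n}{n!}\big\langle F_n(\phi),W_\phi^{\otimes n}G_n(\phi)\big\rangle. \tag{1}$$
Here $F_n$ is the finite sum over rooted trees with $n$ labelled leaves. A root of valence $k$ carries $F^{(k)}$. Every other internal vertex has valence $k\ge3$ and carries $-S^{(k)}$. Internal edges carry $\Delta^R_{q_\phi}$, propagating towards the root.

For $S=S_0+\lambda V$, each $\hbar$-coefficient of $F\star G$ and of $\sigma\mathcal T_S(\mathbf F)$ is smooth in $\lambda\in\mathbb R$. After Taylor expansion at $\lambda=0$, the map $a\mapsto\sigma(a)\circ\iota^{-1}$ is a homomorphism into the free Wick algebra. It sends $\mathcal T_S(\mathbf F)$ to Bogoliubov's renormalized $R_{\lambda V}(\mathbf F)$.

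The last statement is the intertwining relation by which [HR] define the interacting product. In their time-ordered identification, the theorem gives the following.

**Corollary 2.** For every action there is a deformation quantization $\star_{\mathcal T}$ of $(\mathcal F,\{\cdot,\cdot\})$ such that, for multilocal $F,G$,
$$F\star_{\mathcal T}G=FG-i\hbar\langle F',\Delta^A_{q_\phi}G'\rangle+\hbar^2B_2(F,G)+\cdots. \tag{2}$$
If $F$ and $G$ are products of local functionals, and each factor of $F$ is later than each factor of $G$, then $F\star_{\mathcal T}G=FG$ exactly.

This cannot be obtained by taking limits in the formula of [HR].

**Proposition 3.** Let $M$ be Minkowski space with $d\ge3$, and let $U=0$. For no associative product satisfying (2) is $B_2(F,G)(0)$ separately sequentially continuous on homogeneous quadratic functionals. Convergence here means Hörmander convergence of the kernels, with fixed compact support and wavefront sets conormal to the diagonal.

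### 1.4 What is new

The main new point is that (a), (b) and (c) hold together. *Every* classical observable of a region, however nonlocal, has a quantization in that region, exactly in the coupling. The construction is also off shell and covers all $U$, $M$ and $d$. The new argument is the two-sided localization of §5.

Flat sections are due to Fedosov [F]. The retarded connection and the flatness of interacting fields follow Hollands and Collini [C, TZ]. Section 3 adapts Epstein–Glaser renormalization [EG, BF], the scaling expansion [HW1], and perturbative agreement [HW2, DHP, C]. I prove the version needed here because control of parameters is essential. Formula (1) is the pulled-back product of [D]; its nonlocality turns out to come only from the coordinates $\sigma$.

One renormalization scheme is fixed on $M$ for all actions. I do not claim covariance under isometries or convergence in $\hbar$.

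## 2. Kernels and Wick algebras

### 2.1 Propagators

For real, compactly supported $c$, put
$$r^{R/A}_c=1-\Delta^{R/A}_{q+c}\,c=(1+\Delta_q^{R/A}c)^{-1}.$$
These maps compose when the $c$'s are added. They satisfy $P_{q+c}r_c=P_q$ and $r_c\Delta_qr_c^T=\Delta_{q+c}$.

A *Hadamard function* for $q$ is a bisolution $W$ of $P_q$ with $W-W^T=i\Delta_q$ and $\overline W=W^T$. Its wavefront set consists of the $(x,k;x',-k')$ with $(x,k)$ and $(x',k')$ on one null bicharacteristic and $k\in\overline V_+\setminus0$. Such functions exist for every $q$ [DH, R].

A *smooth family* of potentials is $q_s=q+c_s$, with $c_s$ jointly smooth and supported in a fixed compact set. Put $W_s=r_{c_s}Wr_{c_s}^T$, using either $r^R$ or $r^A$. We use two standard facts [DH, R, BGP], with parameters.

**(P1)** On $\Lambda\times M^2$, the kernels $\Delta^{R/A}_{q_s}$ and $W_s$ have wavefront sets contained in their usual ones, with $\zeta=0$.

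**(P2)** Near the diagonal, $W_s=H_{q_s}+w_s$, where
$$H_{q_s}=a_s\,E_0\big(e\,(x-x')\big)+b_s\,E_1\big(e\,(x-x')\big)$$
is the Hadamard parametrix and $a_s,b_s,w_s$ are jointly smooth. The matrix $e=e(x,x')$ is smooth and invertible, and $e\,(x-x')$ is $\exp_{x'}^{-1}x$ in an orthonormal frame. The distributions $E_0$ and $E_1$ are the Wightman boundary values of the power $1-d/2$ and of the logarithm of the Minkowski form. Modulo smooth functions flat on the diagonal, $H_q$ depends locally on $q$.

Here is why parameters are allowed. Iterate $\Delta^R_{q+c}=\Delta^R_q-\Delta^R_q\,c\,\Delta^R_{q+c}$. Each explicit term contains $s$ only in smooth factors, so it satisfies (P1) by the composition theorem [H, §8.2]. The Green operators and $W$ gain one local Sobolev derivative. The remainder is therefore jointly $C^m$, with $m$ as large as we please. This proves (P1).

The Hadamard coefficients are integrals along geodesics, so they are smooth in $s$. They can be Borel summed locally uniformly in $s$. The Hadamard expansion of the Green operators, with the same Sobolev estimate, gives $H-\overline H=i\Delta$ modulo a jointly smooth kernel. Thus $W-H$ and $\overline W-\overline H$ agree modulo such a kernel. Their wavefront sets are disjoint, so both are smooth. This proves (P2).

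If two families of potentials agree on a region $\mathcal O$, the difference of their Hadamard functions is real and symmetric on $\mathcal O^2$. By (P1) it is then jointly smooth there.

**Lemma 4.** The following operations are defined and preserve goodness.

1. Differentiation, conjugation, multiplication by smooth functions, smooth substitution of parameters, and integration over a compactly supported variable.
2. The map $t\mapsto t\,\delta(x_i,x_{n+1})$.
3. Applying $\Delta^{R/A}_{q_s}$ in a compactly supported variable.
4. Forming $t(x_I)\,t'(x_{I^c})\prod\partial^\alpha W_s(x_i,x_j)$, where $i\in I$ and $j\in I^c$ in every factor.

*Proof.* We use the wavefront calculus [H, §8.2]. Part 1 is immediate.

For part 2, adding two entries of a nonzero forbidden tuple gives a nonzero forbidden tuple. For part 3, the operation leaves a covector unchanged or moves it along a null bicharacteristic. Neither changes whether the tuple is forbidden.

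For part 4, take a sum of covectors, one from each factor, each either zero or in that factor's wavefront set. Its $M^n$-component is $(k_I+p_I,\,k_{I^c}+p_{I^c})$. The $W$'s contribute $p_I$, with entries in $\overline V_+$, and $p_{I^c}$, with entries in $\overline V_-$.

Suppose this component is forbidden. Then its $I^c$-entries all lie in $\overline V_+$, or its $I$-entries all lie in $\overline V_-$. The cases are symmetric, so take the first. The entries of $k_{I^c}$ then lie in $\overline V_+$, so $k_{I^c}=0$. Hence $p_{I^c}=0$, and every $W$-covector vanishes. Finally $k_I$ is forbidden, so it vanishes too.

All summands are therefore zero, including their parameter components. This proves both Hörmander's multiplication criterion and goodness. ∎

### 2.2 Wick algebras

Consider formal series
$$a=\sum_{j\in\mathbb Z,\ n\ge0}\hbar^j\langle a_{jn},u^{\otimes n}\rangle$$
with symmetric, good, compactly supported kernels. A term has *degree* $2j+n$. We require the degrees to be bounded below, with finitely many terms in each degree.

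By Lemma 4, the usual Wick product
$$a\star b=\sum_n\frac{\hbar^n}{n!}\langle a^{(n)},W^{\otimes n}b^{(n)}\rangle$$
is defined and respects degree. The map $\alpha_w=\exp(\frac\hbar2\langle w,\delta^2/\delta u^2\rangle)$ identifies the algebras for $W$ and $W+w$. Call the resulting $*$-algebra $\mathcal W_q$, and call a choice of $W$ a *presentation*.

An element is *supported in* a closed set $C$ if each $a_{jn}$ is supported in $C^n$. Degree and support are independent of the presentation. Elements with spacelike separated supports commute. If $q=\tilde q$ on a region $\mathcal O$, then $\alpha_{\tilde W-W}$ identifies the elements of $\mathcal W_q$ and $\mathcal W_{\tilde q}$ supported in $\mathcal O$. We call this *identification over $\mathcal O$*.

Let $\mathcal G$ be spanned by the densities of degree at most one in $u$ and the densities $\frac12cu^2$. For real $L\in\mathcal G$, the functional derivative has the form $L'=f+cu$. Put
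$$r_L^{R/A}u=u-\Delta^{R/A}_{q+c}(cu+f).$$
These affine maps also compose when the $L$'s are added. Pullback by $r_L$ intertwines the products of polynomials for $r_cWr_c^T$ and for $W$.

Let $q\mapsto X_q\in\mathcal W_q$ have good kernels, with fixed compact supports, along smooth families. Define
$$\nabla^{R/A}_LX=\frac d{d\epsilon}\Big|_{0}\big(r^{R/A}_{\epsilon L}\big)^*X_{q+\epsilon c},$$
extended complex linearly in $L$. These operators are derivations, and
$$[\nabla^R_{L_1},\nabla^R_{L_2}]=0,\qquad[\partial_h,\nabla^R_L]=\nabla^R_{\partial_hL},\qquad\nabla^A_L-\nabla^R_L=\frac i\hbar[L,\,\cdot\,]. \tag{3}$$

The first identity follows from the composition law and the second from the chain rule. For the third, the retarded and advanced variations of $W$ are $-\Delta^RcW-Wc\Delta^A$ and $-\Delta^AcW-Wc\Delta^R$. Hence
$$(\nabla_L^A-\nabla_L^R)X=\langle X',\Delta L'\rangle+\tfrac\hbar2\langle X'',\Delta cW-Wc\Delta\rangle .$$
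This equals $\frac i\hbar[L,X]$, because $W^TcW-WcW^T=-i(\Delta cW-Wc\Delta)$.

## 3. Time-ordered products

### 3.1 Finite parts

A distribution $t$ on $\Lambda\times M^n$ is *tame* if it has the following form in every chart, locally in $(s,p)$, for bounded $y$ and small $\rho>0$:
$$t(s,p+\rho y_1,\dots,p+\rho y_n)=\rho^{-a}\sum_{j=0}^{b}(\log\rho)^j\,\tau_j(s,p,\rho,y).$$
Here $a,b\in\mathbb N$ and the distributions $\tau_j$ extend across $\rho=0$. Over $\rho=0$, the $y$-component $k$ of every covector in $\mathrm{WF}(\tau_j)$ must satisfy $k\ne0$ and $\sum k_i=0$. Such a $k$ is not forbidden for the cones at $p$.

Tameness is preserved by sums, derivatives, conjugation and smooth factors. By (P2), $W_s$ is tame, with components $(k,-k)$ and $k\in\overline V_+\setminus0$. The proof of Lemma 4(4), applied over $\rho=0$, shows that the products there preserve tameness.

Embed $M$ in a Euclidean space and put $\mathsf d^2=\sum_{i<j}|x_i-x_j|^2$. Fix a smooth function $\Theta$ that is $0$ near $0$ and $1$ near infinity.

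**Lemma 5.** Let $n\ge2$, and let $t^0$ be a distribution on $\Lambda\times(M^n\setminus\text{diagonal})$. Suppose that near each diagonal point, in every chart, $t^0$ is a finite sum of terms $\chi t$. Here $t$ is tame, and $\chi$ is a function of $(x_i-x_1)_{i\ge2}$ that is homogeneous of degree $0$ and smooth away from $0$.

Then, as $\epsilon\to0$, the distribution $\Theta(\mathsf d/\epsilon)\,t^0$ is locally a finite sum of terms $\epsilon^{-i}(\log\epsilon)^j t_{ij}$ with $i,j\ge0$, plus $o(1)$. The finite part $\operatorname{Pf}t^0=t_{00}$ is a tame extension of $t^0$. Over the diagonal, its wavefront set is conormal to $\Lambda\times\text{diagonal}$.

*Proof.* Use $z=(s,x_1)$ and the $N=d(n-1)$ difference variables. In these variables tameness reads
$$t(z,\rho y)=\rho^{-a}\sum_j(\log\rho)^j\tau_j(z,\rho,y),$$
where for small $\rho$ every covector in $\mathrm{WF}(\tau_j)$ has nonzero $y$-component $\eta$. To obtain this form, restrict to $y_1=0$. To go back, substitute $(p+\rho y_1,\ y_i-y_1)$.

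With $\theta(r)=r\Theta'(r)$, we have $\Theta(\mathsf d/\epsilon)=\int_\epsilon^\infty\theta(\mathsf d/\mu)\,d\mu/\mu$. For $y\ne0$, the function $\mathsf d(z,\mu y)/\mu$ extends smoothly across $\mu=0$ and is comparable to $|y|$. Hence
$$g_j(z,\mu,y)=\theta\big(\mathsf d(z,\mu y)/\mu\big)\,\chi(y)\,\tau_j(z,\mu,y)$$
is supported in a fixed annulus in $y$. Substituting $\mu=\rho\nu$ gives
$$\big(\Theta(\mathsf d/\epsilon)\chi t\big)(z,\rho y)=\rho^{-a}\sum_j\int_{\epsilon/\rho}^{\nu_1}\nu^{N-a-1}\log^j(\rho\nu)\,G_j^\nu\,d\nu,$$
where $G_j^\nu=\nu^{-N}g_j(z,\rho\nu,y/\nu)$. The upper limit $\nu_1$ can be taken fixed for bounded $y$.

The distribution $G^\nu_j$ is the pushforward of $g_j(z,\rho\nu,y)$ under $y\mapsto\nu y$. It is therefore smooth in $\nu$, also at $\nu=0$. Taylor's formula in $\nu$ gives the asserted expansion in $\epsilon$. The finite part is a finite sum of terms
$$\rho^{-a}(\log\rho)^l\,\langle m(\nu),G_j^\nu\rangle,$$
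where each $m$ is a distribution supported in $[0,\nu_1]$.

Localize in $(z,\rho)$, with dual variable $\zeta$. Let $A(\nu,\zeta,\eta)$ be the Fourier transform of $g_j(z,\rho\nu,y)$. By the wavefront condition there is a constant $C$ such that $A$ and all its derivatives decrease rapidly for $|\zeta|\ge C|\eta|$, uniformly in $\nu$.

The Fourier transform of $G_j^\nu$ is $A(\nu,\zeta,\nu\eta)$. So if $m$ is supported in $[0,\delta]$, the wavefront set of $\langle m,G_j^\nu\rangle$ lies in $|\zeta|\le C\delta|\eta|$. Taking $\delta=\nu_1$ proves tameness.

Any part of $m$ supported away from $0$ contributes nothing near $y=0$. Letting $\delta\to0$ therefore gives $\zeta=0$ over $y=0$. Restricting to a fixed $\rho>0$ proves conormality. ∎

By its definition, $\operatorname{Pf}$ is local and permutation invariant. It commutes with multiplication by smooth functions and with evaluation of parameters.

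### 3.2 Construction

In this subsection densities are polynomial in $u$. Write $F^h=F(h+\cdot)$.

**Proposition 6.** There are symmetric multilinear maps $T_q(F_1,\dots,F_n)\in\mathcal W_q$, with $T(\emptyset)=1$, having the following properties.

- **(T1)** In each presentation, $T(\mathbf F)(u)=t_n(\mathbf F^u)$. For jet monomials $\Phi_i$ of total degree $k$,
 $$t_n(f_1\Phi_1,\dots,f_n\Phi_n)=\hbar^{k/2}\langle t_\Phi,f_1\otimes\dots\otimes f_n\rangle .$$
 The distributions $t_\Phi$ vanish for odd $k$. They are good and tame along smooth families.
- **(T2)** $T(\mathbf F,\mathbf G)=T(\mathbf F)\star T(\mathbf G)$ if $\mathbf F$ is later than $\mathbf G$.
- **(T3)** If $q=\tilde q$ on a region $\mathcal O\supset\operatorname{supp}\mathbf F$, then $T_q(\mathbf F)$ and $T_{\tilde q}(\mathbf F)$ are identified over $\mathcal O$.
- **(T4)** For $L\in\mathcal G$, we have $T(L,\mathbf F)=\mathsf M_LT(\mathbf F)$, where $\mathsf M_LX=T(L)\star X+\frac\hbar i\nabla^R_LX$. Moreover $T(L)-\int L$ is constant in $u$, and vanishes if $L$ has degree at most one.
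- **(T5)** The series $\mathcal S(F)=T(e^{iF/\hbar})$ satisfies $\mathcal S(\overline F)^*=\mathcal S(F)^{-1}$.

*Proof.* Start with $T_1(F)=\alpha_w\int F$, where $w=\operatorname{Re}(W-H_q)$. Only the jets of $w$ on the diagonal enter. All properties hold for one argument. Suppose they hold for fewer than $n$ arguments.

*Step 1: extension.* For nonempty proper $I\subset\{1,\dots,n\}$, let
$$\mathcal C_I=\{x:\ x_i\notin J^-(x_j)\text{ for all }i\in I,\ j\notin I\}.$$
These open sets cover the complement of the diagonal. On $\mathcal C_I$, define $t^0_n$ as the value of $T(\mathbf F_I)\star T(\mathbf F_{I^c})$ at $u=0$. The definitions agree on overlaps, by (T2) and spacelike commutativity [EG, BF]. Each is a sum of products as in Lemma 4(4), so it is good and tame.

In a small causally convex coordinate patch, choose $d$ linearly independent linear time functions. At a configuration off the diagonal, one of them separates the points into a later and an earlier group. This gives a cover by open cones in the difference variables that refines the $\mathcal C_I$. A homogeneous partition of unity puts $t_n^0$ in the form required by Lemma 5.

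Set $t_n=\operatorname{Pf}t_n^0$. Nonzero conormal covectors are not forbidden, so (T1) holds. Property (T2) holds by construction. A change of presentation acts on the $t_\Phi$ by finite linear combinations with smooth coefficients, so it commutes with $\operatorname{Pf}$. Thus $T_n$ is well defined in $\mathcal W_q$ and satisfies (T3).

*Step 2: the anomaly is local.* Let $Z(L;\mathbf F)=T(L,\mathbf F)-\mathsf M_LT(\mathbf F)$, with $n$ arguments in total. By (3),
$$\partial_hZ(L;\mathbf F)=Z(\partial_hL;\mathbf F)+Z(L;\partial_h\mathbf F), \tag{4}$$
$$\mathsf M_L(X\star Y)=\mathsf M_LX\star Y+\tfrac\hbar iX\star\nabla_L^RY=X\star\mathsf M_LY+\tfrac\hbar i\nabla^A_LX\star Y. \tag{5}$$
If $L$ is later than $\mathbf G$, then $\nabla_L^RT(\mathbf G)=0$, by (T3) on $M\setminus J^+(\operatorname{supp}L)$. Likewise $\nabla^A_LT(\mathbf G)=0$ if $\mathbf G$ is later than $L$. Therefore (5), (T2) and the induction hypothesis show that $Z$ vanishes on every $\mathcal C_I$.

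Fix monomials and a smooth family. The value $Z|_{u=0}$ is linear in $c$ and smooth along smooth curves of $c$'s, so it is continuous in $c$ [KM]. By the kernel theorem it is a distribution on $\Lambda\times M^n$. It is supported on the diagonal, so locally it is a finite sum of derivatives of the delta function with distributional coefficients.

For fixed $L$, it is good in the other variables, by Lemma 4. Smearing all but one of those variables therefore gives a smooth function. Testing with cut-off polynomials shows that all the coefficients are jointly smooth. By (T3), $Z$ is compatible with identification over regions.

*Step 3: the operators $\mathsf M_L$ can be made to commute.* This step is done once, at $n=2$. By (3) and (5), $[\mathsf M_{L_1},\mathsf M_{L_2}]$ is left multiplication by
$$\Omega=\mathsf M_{L_1}T(L_2)-\mathsf M_{L_2}T(L_1)=Z(L_2;L_1)-Z(L_1;L_2).$$
This vanishes if one argument is constant. It vanishes for two linear arguments because $W+i\Delta^A$ is symmetric. For one linear and one quadratic argument, it is independent of $u$ by (4) and has odd degree, so it vanishes.

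For two real quadratic arguments, $\Omega$ is independent of $u$ and anti-Hermitian. Write $\Omega=i\hbar^2\omega_q(c_1,c_2)$. By Step 2, $\omega$ is a real bidifferential two-form whose coefficients are smooth and depend locally on $q$. The Jacobi identity for the $\mathsf M_L$ says that $\omega$ is closed.

Hence $\omega=d\vartheta$, where
$$\vartheta_q(c)=\int_0^1\tau\,\omega_{\tau q}(q,c)\,d\tau=\int_M\vartheta_q(x)\,c(x).$$
By locality we may cut $q$ off outside a neighbourhood of $\operatorname{supp}c$ in this formula. The function $\vartheta_q(x)$ is real, smooth in families, and local in $q$.

Replace $w(x,x')$ by $w(x,x')+\vartheta_q(x)+\vartheta_q(x')$. This adds $\hbar\vartheta_q(c)$ to $T(\frac12cu^2)$, and so adds $-i\hbar^2d\vartheta$ to $\Omega$. Now $\Omega=0$. Repeat Step 1 with this $T_1$.

*Step 4: removing the anomaly.* Suppose $Z$ vanishes in total degrees below $k$. In degree $k$ it is independent of $u$, by (4). Also
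$$Z(L_1;L_2,\mathbf G)=T(L_1,L_2,\mathbf G)-\mathsf M_{L_1}\mathsf M_{L_2}T(\mathbf G)$$
is symmetric in $L_1$ and $L_2$.

As a complement to $\mathcal G$, take the densities of degree at least three together with the quadratic densities vanishing on constant fields. There is then a symmetric form $z$, concentrated in total degree $k$, that equals $Z$ when an argument is in $\mathcal G$ and vanishes when all arguments are in the complement.

Subtract $\alpha_w\big(u\mapsto z(\mathbf F^u)\big)$ from $T_n(\mathbf F)$. By Step 2 this preserves (T1)–(T3). It removes $Z$ in degree $k$ and changes nothing in lower degrees. Induction on $k$ gives (T4).

*Step 5: unitarity.* Define $T^\dagger$ by $\mathcal S^\dagger(F)=(\mathcal S(\overline F)^*)^{-1}$. It agrees with $T$ below order $n$ and satisfies (T1)–(T3) at order $n$. Property (T4) reads
$$\tfrac d{d\epsilon}\big|_0\,\mathcal S(F+\epsilon L)=\tfrac i\hbar T(L)\star\mathcal S(F)+\nabla^R_L\mathcal S(F),$$
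and this identity is preserved by conjugation followed by inversion.

With the lower orders fixed, (T1)–(T4) are affine conditions on $T_n$, and $\dagger$ is a real-affine involution. So $\frac12(T_n+T_n^\dagger)$ has all five properties. ∎

Property (T2) implies Bogoliubov's causality relations [EG, BF]. We use them in the following form, for arguments that have degree at least three or carry formal parameters.

**(R)** $\mathcal S(A)^{-1}\star\mathcal S(A+B)$ is unchanged when a density supported outside $J^-(\operatorname{supp}B)$ is added to $A$. In particular, it is supported in $J^-(\operatorname{supp}B)$.

**(A)** The same holds for $\mathcal S(A+B)\star\mathcal S(A)^{-1}$, with $J^+$ in place of $J^-$.

## 4. Flat sections

In §§4–5 all actions are cutoff actions. We now write $F^\phi$ for the formal Taylor series of $F(\phi+u)$. Put
$$\mathcal I_\phi=\sum_{k\ge3}\frac{U^{(k)}(\phi)}{k!}u^k,\qquad \mathcal S_\phi=\mathcal S(\mathcal I_\phi)\in\mathcal W_{q_\phi}.$$
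Since $\mathcal I_\phi/\hbar$ has positive degree, $\mathcal S_\phi$ is a finite sum in each degree. This is why no formal coupling constant is needed.

A *section* is a map $\phi\mapsto a_\phi\in\mathcal W_{q_\phi}$ with only nonnegative degrees, and with finitely many kernels in each degree. Each kernel must be good along smooth families and supported in a compact set independent of $\phi$. Define derivations
$$(D^{R/A}_ha)_\phi=\frac d{d\epsilon}\Big|_0\big(r^{R/A}_{q_{\phi+\epsilon h}-q_\phi}\big)^*a_{\phi+\epsilon h}-\partial_ha_\phi,\qquad h\in\mathcal E .$$
Let $\mathfrak A^{R/A}_S$ be the $*$-algebra of sections annihilated by all $D_h^{R/A}$. It does not depend on a splitting of $S$.

**Lemma 7.** Let $(\sigma a)(\phi)$ be the value of $a_\phi$ at $u=0$ in the presentation $W_\phi$. Then $\sigma$ is an isomorphism from $\mathfrak A_S^R$ onto $\mathcal F[[\hbar]]$ with the product (1). All $a_\phi$ are supported in $J^-(K)$ if and only if $\sigma a$ is.

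The time-reversed statements hold for a map $\sigma^A$ on $\mathfrak A^A_S$.

*Proof.* We have $\iota'(\phi)^{-1}=r^R_{v''(\phi)}$. Put $\hat a_\phi=a_\phi\circ\iota'(\phi)^{-1}$, which lies in the fixed algebra with product given by $W_0$. Flatness becomes
$$\tfrac d{d\epsilon}\big|_0\,\hat a_{\phi+\epsilon h}=\partial_{\iota'(\phi)h}\,\hat a_\phi .$$
The coefficients of $F=\sigma a$ are smooth along smooth curves, hence smooth on the Fréchet space $\mathcal E$ [KM]. Integrating the flatness equation formally along $\phi+\epsilon\xi$ gives the identity of Taylor series
$$F(\phi+\xi)=\hat a_\phi\big(\iota(\phi+\xi)-\iota(\phi)\big)=a_\phi\big(\xi+\Delta^R_{q_\phi}\mathcal I'_\phi(\xi)\big). \tag{6}$$
By Lemma 4, $F\in\mathcal F[[\hbar]]$. Inverting the substitution gives
$$a_\phi(u)=F(\phi+\xi(u)),\qquad\xi(u)=u-\Delta^R_{q_\phi}\mathcal I'_\phi(\xi(u)). \tag{7}$$
Thus $\sigma$ is injective, and flat sections contain no negative powers of $\hbar$.

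Conversely, for $F\in\mathcal F[[\hbar]]$, formula (7) defines a section by Lemma 4. Differentiating (6) in $\phi$ and in $\xi$, and subtracting, shows that this section is flat.

Iterating the equation for $\xi(u)$ gives the trees $F_n$. Evaluating the Wick product at $u=0$ then gives (1).

If $F$ is supported in $J^-(K)$, so is (7), because $\xi$ depends on $u$ retardedly. The converse holds because the linear kernel of $a_\phi$ is $F'(\phi)$. ∎

Put $\pi a=\sigma a|_{\hbar=0}$. This is the degree-zero part of $a$. Since $W_\phi-W_\phi^T=i\Delta_{q_\phi}$, formula (1) quantizes the Peierls bracket. Define
$$\mathcal T_S(\mathbf F)_\phi=\mathcal S_\phi^{-1}\star T_{q_\phi}\big(e^{i\mathcal I_\phi/\hbar},\mathbf F^\phi\big),\qquad(\beta a)_\phi=\mathcal S_\phi\star a_\phi\star\mathcal S_\phi^{-1}.$$

**Lemma 8.** The section $\mathcal T_S(\mathbf F)$ lies in $\mathfrak A^R_S$, and $\beta:\mathfrak A^R_S\to\mathfrak A_S^A$ is a $*$-isomorphism. The identities of Theorem 1(d) and the statements about $\lambda$ in (e) hold in $\mathfrak A^R_S$.

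*Proof. Flatness.* Vary $\phi$ along $h$, and put $Q=\frac12U'''(\phi)hu^2$. The variation of $F^\phi$ is $\partial_hF^\phi$. The variation of $\mathcal I_\phi$ is $\partial_h\mathcal I_\phi-Q$. For $Y=T(e^{i\mathcal I_\phi/\hbar},\mathbf F^\phi)$, properties (T1) and (T4) give
$$D_h^RY=\nabla_Q^RT\big(e^{i\mathcal I_\phi/\hbar},\mathbf F^\phi\big)-\tfrac i\hbar T\big(Q,e^{i\mathcal I_\phi/\hbar},\mathbf F^\phi\big)=-\tfrac i\hbar T(Q)\star Y .$$
This includes the case $Y=\mathcal S_\phi$. Hence $\mathcal S_\phi^{-1}\star Y$ is flat. It also gives
$$D^R_h\beta a=\beta D_h^Ra-\tfrac i\hbar[Q,\beta a].$$
By (3), this says $D^A_h\beta=\beta D^R_h$. By (T5), $\beta$ respects the involution.

*The identities in (d).* By (T4), constant arguments factor out of $T$. The degree-zero part of $\mathcal T_S(\mathbf F)$ is therefore $[\mathbf F]$. Causal factorization follows from (R).

The difference $\mathcal T_S(\mathbf F)\mathcal T_S(\mathbf G)-\mathcal T_S(\mathbf F,\mathbf G)$ vanishes when either $\mathbf F^\phi$ or $\mathbf G^\phi$ is replaced by its constant terms. Its lowest term thus comes from one linear factor on each side. By (T4), that term is $-i\hbar\langle[\mathbf F]',\Delta^A_{q_\phi}[\mathbf G]'\rangle$.

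Next, $(S'_f)^\phi=L+\partial_f\mathcal I_\phi$, where $L=S'_f(\phi)+uP_{q_\phi}f$. The element $T(L)$ is central, and $\nabla^R_L=-\partial_f$. By (T4),
$$T\big(L,e^{i\mathcal I_\phi/\hbar},\mathbf F^\phi\big)=T(L)\star Y+i\hbar\,\partial_fY.$$
The derivative of the exponential cancels the insertion of $\partial_f\mathcal I_\phi$. This gives $\mathcal T_S(S_f')_\phi=T(L)$ and the last identity in (d).

*Perturbation theory.* Smoothness in $\lambda$ holds because $q_0+\lambda v''(\phi)$ is a smooth family. By (6), $\hat a_\phi$ is the Taylor series of $\sigma(a)\circ\iota^{-1}$ at $\iota(\phi)$. This gives the homomorphism property.

Bogoliubov's formula is $R_{\lambda V}(\mathbf F)=\mathcal S(\lambda v)^{-1}\star T_{q_0}(e^{i\lambda v/\hbar},\mathbf F)$, with $T$ extended to nonpolynomial densities by (T1). Let $L$ be the part of $v^\phi$ of degree at most two. By (T4) and (5), as formal series in $\lambda$,
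$$T(e^{i\lambda L/\hbar},\mathbf X)=\mathcal S(\lambda L)\star e^{\lambda\nabla^R_L}T(\mathbf X).$$
The last factor is the Taylor series of $(r^R_{\lambda L})^*T_{q_0+\lambda v''(\phi)}(\mathbf X)$. Apply this to both factors in Bogoliubov's formula. The factor $\mathcal S(\lambda L)$ cancels, leaving
$$R_{\lambda V}(\mathbf F)(\phi+u)=\mathcal T_S(\mathbf F)_\phi\big(r^R_{\lambda L}u\big).$$
For $u=\lambda\Delta^R_{q_0}v'(\phi)$ we have $r^R_{\lambda L}u=0$. Hence $R_{\lambda V}(\mathbf F)\circ\iota=\sigma\mathcal T_S(\mathbf F)$. ∎

## 5. Localization

The symbol $\sigma a$ of a local observable depends on its whole causal past. We therefore localize by two conditions, one before and one after scattering:
$$\mathfrak B_\phi(K)=\{a\in\mathcal W_{q_\phi}:\ \operatorname{supp}a\subset J^-(K),\ \operatorname{supp}\beta a\subset J^+(K)\},$$
$$\mathfrak A_S(K)=\{a\in\mathfrak A^R_S:\ a_\phi\in\mathfrak B_\phi(K)\text{ for all }\phi\}.$$
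These are $*$-algebras. By (R) and (A), $\mathcal T_S(\mathbf F)\in\mathfrak A_S(K)$ when $\operatorname{supp}\mathbf F\subset K$.

### 5.1 Lifts

Fix $\phi$ and drop it from the notation. Let $X\in\mathcal W_{q_\phi}$ be supported in $K\Subset K'$. Choose a smooth real function $\chi$ that vanishes near $J^+(K)$ and has $\operatorname{supp}(1-\chi)\subset J^+(K')$. We call
$$\ell_\chi X=\mathcal S(\chi\mathcal I)^{-1}\star X\star\mathcal S(\chi\mathcal I)$$
a *lift within $K'$*. It equals $X$ plus terms of higher degree.

**Lemma 9.** The lift is unchanged when a density $B$ of degree at least three, supported spacelike to $K$, is added to $\chi\mathcal I$. Moreover $\ell_\chi X\in\mathfrak B(K')$.

*Proof.* By (A), the element $\mathcal S(\chi\mathcal I+B)\star\mathcal S(\chi\mathcal I)^{-1}$ is supported in $J^+(\operatorname{supp}B)$, which misses $J^-(K)$. It is also supported in $\operatorname{supp}\chi\mathcal I\cup\operatorname{supp}B$, which misses $J^+(K)$. It therefore commutes with $X$. This proves the first claim.

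Consequently we may cut $\chi\mathcal I$ off outside any neighbourhood of $J^-(K)$. So $\ell_\chi X$ is supported in $J^-(K)$. Finally,
$$\beta\ell_\chi X=Y\star X\star Y^{-1},\qquad Y=\mathcal S(\mathcal I)\star\mathcal S(\chi\mathcal I)^{-1}, \tag{8}$$
and $Y$ is supported in $J^+(K')$ by (A). ∎

**Lemma 10.** Let $K\Subset K'$ and $m\le\infty$. Suppose that $a\in\mathcal W_{q_\phi}$ is supported in $J^-(K)$, and that the terms of $\beta a$ of degree less than $m$ are supported in $J^+(K)$.

1. If $m=\infty$, then $a$ is a sum of lifts within $K'$, convergent in degree.
2. If $m<\infty$, the degree-$m$ part of $\beta a$ is the sum of an element supported in $J^+(K')$ and an element supported in $J^-(K')$.

*Proof.* Choose $K\Subset K_1\Subset K_2\Subset\cdots$ inside $K'$. The elements $a$ and $\beta a$ have the same lowest-degree part $X$. If its degree is less than $m$, then $X$ is supported in $J^-(K)\cap J^+(K)=K$.

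Subtract a lift of $X$ within $K_1$. By Lemma 9, the remainder satisfies the hypothesis for $K_1$, and it starts in a higher degree. Repeating this proves part 1.

For finite $m$, we obtain $a=b+a'$. Here $b\in\mathfrak B(K')$, while $a'$ is supported in $J^-(K')$ and starts in degree at least $m$. The degree-$m$ part of $\beta a$ is the sum of those of $\beta b$ and $a'$. ∎

**Proposition 11.** If $K_1$ and $K_2$ are spacelike separated, then $\mathfrak A_S(K_1)$ and $\mathfrak A_S(K_2)$ commute.

*Proof.* Choose spacelike separated $K_i'\Supset K_i$. By Lemma 10, it suffices to consider lifts $\ell_{\chi_i}X_i$ within $K_i'$.

The density $\chi_1(1-\chi_2)\mathcal I$ is supported in $J^+(K_2')$, and hence outside $J^-(K_1')$. It also vanishes near the causal future of the set supporting $X_1$. By Lemma 9, we may replace $\chi_1$ by $\chi_1\chi_2$ in the first lift. Symmetrically, we may replace $\chi_2$ by $\chi_1\chi_2$ in the second.

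The two lifts are then conjugates of the commuting elements $X_1$ and $X_2$ by the same element. ∎

### 5.2 Every classical observable has a local quantization

**Proposition 12.** If $a\in\mathfrak A_S(K)$, then $\pi a$ is supported in $K$. Conversely, if $F\in\mathcal F$ is supported in $K\Subset K'$, there is $a\in\mathfrak A_S(K')$ with $\pi a=F$.

*Proof.* The map $\mathsf B=\sigma^A\beta\sigma^{-1}$ on $\mathcal F[[\hbar]]$ is the identity modulo $\hbar$. By Lemma 7,
$$\sigma^{-1}A\in\mathfrak A_S(K)\iff\operatorname{supp}A\subset J^-(K)\ \text{ and }\ \operatorname{supp}\mathsf BA\subset J^+(K).$$
This proves the first claim.

For the second, start with $A=F$ and correct it order by order. Suppose that $K_0\Subset K'$, that $A$ is supported in $J^-(K_0)$, and that $\mathsf BA$ is supported in $J^+(K_0)$ modulo $\hbar^k$, where $k\ge1$. Let $G$ be the coefficient of $\hbar^k$ in $\mathsf BA$. Choose $K_0\Subset K_1\Subset K_2\Subset K_3\Subset K'$. We will split $G$ into a past part and a future part.

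Fix $\phi$ and apply the advanced version of (7). Discard terms supported in $J^+(K_0)$, including constants, and terms of degree above $2k+2$. What remains of $(\beta\sigma^{-1}A)_\phi$ is
$$\hbar^k\Big(\langle G',u\rangle+\tfrac12\langle G'',u\otimes u\rangle-\tfrac12\langle\Delta^R_{q_\phi}G',U'''(\phi)u^2\rangle\Big). \tag{9}$$
Lemma 10 with $m=2k+1$ gives
$$G'(\phi)=g_++g_-, \tag{10}$$
with test functions $g_\pm$ supported in $J^\pm(K_1)$.

For this fixed $\phi$, temporarily subtract the linear functional $\hbar^k\langle g_-,\cdot\rangle$ from $A$. The result is supported in $J^-(K_1)$. In (9), $G'$ becomes $g_+$ and $G''$ is unchanged. The first and third terms of (9) are now supported in $J^+(K_1)$. Lemma 10 with $m=2k+2$ therefore gives
$$\operatorname{supp}G''(\phi)\subset J^+(K_2)^2\cup J^-(K_2)^2. \tag{11}$$
Since $\phi$ was arbitrary, (10) and (11) hold for all $\phi$.

Choose a smooth $\kappa$ that equals $1$ near $J^-(K_2)$ and is supported in $J^-(K_3)$. Put $G_-(\phi)=G(\kappa\phi)$. Then $G_-\in\mathcal F$ is supported in $J^-(K_3)$. For $h$ supported outside $J^+(K_2)$,
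$$\partial_h(G-G_-)(\phi)=\int_0^1\big\langle G''\big(\kappa\phi+\tau(1-\kappa)\phi\big),\,(1-\kappa)\phi\otimes h\big\rangle\,d\tau+\big\langle G'(\kappa\phi),(1-\kappa)h\big\rangle .$$
The first term vanishes by (11), and the second by (10). Thus $G-G_-$ is supported in $J^+(K_2)$.

It follows that $A-\hbar^kG_-$ satisfies the induction hypothesis with $K_3$ and $k+1$. The corrections converge $\hbar$-adically, and all the sets used lie in $K'$. The limit is the symbol of the required element. ∎

### 5.3 Independence of the action elsewhere

**Proposition 13.** Suppose the cutoff actions $S$ and $\tilde S$ agree on a region $\mathcal O\supset K$. Then there is a $*$-isomorphism $\gamma:\mathfrak A_S(K)\to\mathfrak A_{\tilde S}(K)$ that preserves $\pi$ and $\mathcal T$. On each fibre it is given by
$$\sum_j\ell_{\chi_j}X_j\longmapsto\sum_j\tilde\ell_{\chi_j}X_j \tag{12}$$
for lifts within any sufficiently small $K_1\Supset K$, with the $X_j$ identified over $\mathcal O$. These isomorphisms are transitive and compatible with enlarging $K$.

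*Proof.* Fix $K\Subset K'\subset\mathcal O$, and let $K\Subset K_1\Subset K'$.

*Case 1: the actions agree on $I^-(K')$.* Let $\gamma$ be identification over this region. Retarded transport of elements supported there involves only the data there. So $\gamma$ maps flat sections supported in $J^-(K)$ to flat sections.

By Lemma 9, a lift within $K_1$ can be computed with its interaction cut off inside $I^-(K')$. Property (T3) then gives (12). By Lemma 10, $\gamma$ maps $\mathfrak B_\phi(K)$ into $\tilde{\mathfrak B}_\phi(K_1)$ for every such $K_1$.

The sets $J^\pm(K_1)$ have intersection $J^\pm(K)$, so $\gamma$ maps into $\tilde{\mathfrak B}_\phi(K)$. The same argument applies to $\gamma^{-1}$. By (R) and (T3), $\gamma\mathcal T_S=\mathcal T_{\tilde S}$.

*Case 2: the actions agree on $I^+(K')$.* Apply $\beta$, identify over $I^+(K')$, and apply $\tilde\beta^{-1}$. This preserves flatness by Lemma 8. Formula (8), together with (A) and (T3), gives (12). The rest is as in Case 1, with (A) in place of (R).

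*General case.* The closed sets $J^-(K')\setminus\mathcal O$ and $J^+(K')\setminus\mathcal O$ are disjoint. Choose a smooth $\kappa$ equal to $1$ on the first and $0$ on the second. The potential $\kappa U+(1-\kappa)\tilde U$ defines a cutoff action that agrees with $S$ on $J^-(K')$ and with $\tilde S$ on $J^+(K')$. Compose the isomorphisms of the two cases.

The composite satisfies (12) and leaves degree-zero parts of flat sections unchanged. By Lemma 10, formula (12) determines it. This gives independence of all choices, transitivity, and compatibility with inclusions. ∎

## 6. Proofs of the main statements

### Proof of Theorem 1

Let $S$ be any action. For each $K$, multiply $U$ by a test function equal to $1$ near $K$. Define $\mathfrak A_S(K)$ using the resulting cutoff action. By Proposition 13, this is independent of the cutoff up to canonical isomorphism, and these algebras form a directed system.

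Let $\mathfrak A_S(\mathcal O)$ be the $\hbar$-adic completion of $\varinjlim_{K\subset\mathcal O}\mathfrak A_S(K)$.

(a) The direct limit is torsion free. By Proposition 12, $\pi$ maps it onto $\mathcal F(\mathcal O)$. If $\pi a=0$, then $a/\hbar$ is a flat section with the same supports, by Lemma 7. So the kernel consists exactly of the multiples of $\hbar$. These properties pass to the completion. The bracket is given by (1). For functionals supported in $K$, it depends only on the action near $K$.

(b) The maps induced by inclusions are injective modulo $\hbar$. The algebras are complete and torsion free, so the maps are injective. Commutativity follows from Proposition 11.

(c) This follows from Proposition 13.

(d) This follows from Lemma 8 and Proposition 13, since $\mathcal T_S(\mathbf F)\in\mathfrak A_S(K)$ when $\operatorname{supp}\mathbf F\subset K$.

(e) For a cutoff action, the natural map $\mathfrak A_S(M)\to\mathfrak A^R_S$ is an isomorphism modulo $\hbar$, and hence an isomorphism. Now apply Lemmas 7 and 8. ∎

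### Proof of Corollary 2

The multilocal functionals form the symmetric algebra on the local functionals vanishing at $0$ [FR]. Assign to such a local functional $F$ the density $\phi\int_0^1F'(\tau\phi)\,d\tau$. This assignment is linear and does not enlarge supports.

With it, $\mathcal T_S$ becomes a linear right inverse of $\pi$ on multilocal functionals. Extend it arbitrarily to a linear right inverse on $\mathcal F$. By Theorem 1(a), this gives a bijection $\mathcal F[[\hbar]]\to\mathfrak A_S(M)$. The pulled-back product has the stated properties by Theorem 1(d). ∎

### Proof of Proposition 3

Consider the algebra generated by the linear functionals $\phi(f)=\int f\phi$. On it, $B_2$ differs by a Hochschild cocycle from the second-order term of the exponential product defined by $-i\Delta^A$.

The antisymmetric part of such a cocycle is a biderivation. It therefore vanishes at $\phi=0$ on the pair $(\phi(f)^2,\phi(g)^2)$. Put $b(F,G)=(B_2(F,G)-B_2(G,F))(0)$. If $g$ is later than $f$, we obtain
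$$b\big(\phi(f)^2,\phi(g)^2\big)=-2\langle f,\Delta^Ag\rangle^2 .$$

Take nonnegative test functions $f,g$, with $g$ later than $f$, that are positive at a pair of distinct lightlike separated points. Let $m_\epsilon$ be an even real mollifier. Assuming continuity, Riemann sums give, for small $\epsilon$ and $\delta$,
$$b\Big(\int f\,(m_\epsilon*\phi)^2,\int g\,(m_\delta*\phi)^2\Big)=-2\iint f(x)g(y)\,(m_\epsilon*m_\delta*\Delta^A)(x-y)^2 .$$
The arguments converge to $\int f\phi^2$ and $\int g\phi^2$ in the stated sense. So the right side has a finite iterated limit.

By weak compactness, $\Delta^A$ is then square integrable near a nonzero point of the light cone. But its singularity transverse to the cone is homogeneous of degree $1-d/2\le-\frac12$, which is not square integrable. This is a contradiction. ∎

## References

[BF] R. Brunetti, K. Fredenhagen, *Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds*, Commun. Math. Phys. 208 (2000).

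[BGP] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

[C] G. Collini, *Fedosov quantization and perturbative quantum field theory*, arXiv:1603.09626.

[D] J. Dito, *An example of cancellation of infinities in the star-quantization of fields*, Lett. Math. Phys. 27 (1993).

[DH] J. J. Duistermaat, L. Hörmander, *Fourier integral operators II*, Acta Math. 128 (1972).

[DHP] N. Drago, T.-P. Hack, N. Pinamonti, *The generalised principle of perturbative agreement and the thermal mass*, Ann. Henri Poincaré 18 (2017).

[EG] H. Epstein, V. Glaser, *The role of locality in perturbation theory*, Ann. Inst. H. Poincaré A 19 (1973).

[F] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. 40 (1994).

[FR] K. Fredenhagen, K. Rejzner, *Batalin–Vilkovisky formalism in perturbative algebraic quantum field theory*, Commun. Math. Phys. 317 (2013).

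[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HR] E. Hawkins, K. Rejzner, *The star product in interacting quantum field theory*, Lett. Math. Phys. 110 (2020), 1257–1313; arXiv:1612.09157.

[HRV] E. Hawkins, K. Rejzner, B. Visser, *A novel class of functionals for perturbative algebraic quantum field theory*, arXiv:2312.15203.

[HW1] S. Hollands, R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. 231 (2002).

[HW2] S. Hollands, R. M. Wald, *Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes*, Rev. Math. Phys. 17 (2005).

[KM] A. Kriegl, P. Michor, *The Convenient Setting of Global Analysis*, AMS, 1997.

[R] M. Radzikowski, *Micro-local approach to the Hadamard condition in quantum field theory on curved space-time*, Commun. Math. Phys. 179 (1996).

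[RS] K. Rejzner, M. Schiavina, *Perturbative algebraic quantum field theory with smoothened boundary*, arXiv:2607.13765.

[TZ] M. Taslimi Tehrani, J. Zahn, *Background independence in gauge theories*, arXiv:1804.07640.
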